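\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\Dn}{\operatorname{Dn}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Deductive interpolation fails for residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the variety of residuated lattices lacks the deductive interpolation property, strengthening the theorem of Jipsen and Santschi that it lacks the amalgamation property. The same holds for integral, idempotent, and involutive residuated lattices, and for every non-representable variety of lattice-ordered groups. We also determine which inequalities $x^m\le x^n$ are compatible with interpolation, with and without commutativity, and prove that it is undecidable whether a span of finite residuated lattices has a (finite) amalgam. In particular, both problems posed by Jipsen and Santschi have negative answers.
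\end{abstract}

A \emph{residuated lattice} is a lattice carrying a monoid operation with unit $1$ and operations $\ld,/$ for which the conditions $ab\le c$, $b\le a\ld c$, and $a\le c/b$ are equivalent. A monoid operation on a finite lattice has such residuals exactly when it distributes over binary joins and the least element is absorbing. We call a residuated lattice \emph{integral}, \emph{square-increasing}, \emph{idempotent}, or \emph{$m$-potent} if it satisfies $x\le1$, $x\le x^2$, $x\approx x^2$, or $x^m\approx x^{m+1}$, respectively. A \emph{pointed} residuated lattice has a further constant $0$. It is \emph{involutive} if the maps $x\mapsto x\ld0$ and $x\mapsto 0/x$ are mutually inverse, and \emph{cyclic} if they coincide. Varieties of pointed residuated lattices correspond to axiomatic extensions of the Full Lambek Calculus FL; our reference for this background is \cite{GJKO07}.

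A \emph{span} is a pair of embeddings $\m A\hookrightarrow\m B$, $\m A\hookrightarrow\m C$, and an \emph{amalgam} of it is a pair of embeddings of $\m B$ and $\m C$ into one algebra that agree on $\m A$. The amalgam is \emph{strong} if the two images meet only in the image of $\m A$. A variety $\mathsf V$ has the \emph{amalgamation property} (AP) if all its spans have amalgams in $\mathsf V$. It has the \emph{deductive interpolation property} (DIP) if for every equational consequence $\Gamma(\bar x,\bar y)\models_{\mathsf V}\varepsilon(\bar y,\bar z)$, with $\bar x,\bar y,\bar z$ disjoint, there is a set of equations $\Pi(\bar y)$ such that
\[
\Gamma\models_{\mathsf V}\Pi\quad\text{and}\quad\Pi\models_{\mathsf V}\varepsilon .
\]
The AP implies the DIP. The converse holds in the presence of the congruence extension property, and hence for varieties of commutative residuated lattices; see \cite{MMT14,Met25}.

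Jipsen and Santschi \cite{JS25} proved that the AP fails for residuated lattices, as well as for idempotent, involutive, and distributive ones. Failures were known earlier for lattice-ordered groups \cite{Pie72} and for many semilinear varieties (see, e.g., \cite{FS24,GU24}). Two problems are left open in \cite{JS25}: whether integral residuated lattices have the AP, and whether one can decide if a finite span has a (finite) amalgam. Moreover, since residuated lattices do not have the congruence extension property, the failure of the AP does not by itself settle the DIP. Indeed, FL has Craig interpolation, and it is asked in \cite[Section~3.6]{Fus25} whether this implies the DIP for axiomatic extensions of FL. We answer all of these questions negatively.

To refute the DIP we use the following standard observation.

\begin{lemma}\label{lem:span}
Suppose that $\Gamma(\bar x,\bar y)\models_{\mathsf V}\varepsilon(\bar y,\bar z)$ and that $\m A\hookrightarrow\m B$, $\m A\hookrightarrow\m C$ is a span in $\mathsf V$. If there are tuples $\bar a,\bar b,\bar c$ in $A,B,C$, respectively, such that $\Gamma(\bar b,\bar a)$ holds in $\m B$ and $\varepsilon(\bar a,\bar c)$ fails in $\m C$, then $\mathsf V$ lacks the DIP and the span has no amalgam in $\mathsf V$.
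\end{lemma}

\begin{proof}
An interpolant $\Pi$ would hold at $\bar a$ in $\m B$, hence in $\m A$ and in $\m C$, forcing $\varepsilon(\bar a,\bar c)$. An amalgam would refute $\Gamma\models_{\mathsf V}\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\m A$ be a subalgebra of a (pointed) residuated lattice $\m C$, and let $p,q,f\in A$ and $z\in C$ be elements below $1$ with $z\nleq f\jn pz\jn zq$. Suppose that $\m A$ has congruences $\theta_1,\theta_2$ with trivial intersection such that $p\mathrel{\theta_1}1$ and $q\mathrel{\theta_2}1$. Then no variety of (pointed) residuated lattices containing $\m C$ has the DIP.
\end{lemma}

\begin{proof}
Reading all letters as variables, every residuated lattice validates
\begin{equation}\label{eq:main}
\{\,x\jn p\approx1,\ \ y\jn q\approx 1,\ \ xy\le f\,\}\ \models\ z\mt1\le f\jn pz\jn zq. \tag{$\ast$}
\end{equation}
Indeed, for $u=z\mt1$ the premises give $x\le 1$ and
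\[
u=xu\jn pu=xuy\jn xuq\jn pu\le xy\jn zq\jn pz .
\]
Now $\m A$ embeds into $\m B=\m A/\theta_1\times\m A/\theta_2$, which lies in the variety generated by $\m C$. The elements $x=(f/\theta_1,1)$ and $y=(1,f/\theta_2)$ satisfy the premises of \eqref{eq:main} in $\m B$, and the conclusion fails in $\m C$. So Lemma~\ref{lem:span} applies.
\end{proof}

Let $\m C_7$ be the seven-element lattice in Figure~\ref{fig}, with the product of two elements defined to be their meet, except that
\[
zz=pz=rz=zq=zr=w .
\]

\begin{figure}
\centering
\tikzset{pt/.style={circle,fill=black,minimum size=4pt,inner sep=0pt}}
\begin{tikzpicture}
\node[pt,label=right:$1$] (1) at (0,2.8) {};
\node[pt,label=left:$p$] (p) at (-0.7,2.1) {};
\node[pt,label=right:$q$] (q) at (0.7,2.1) {};
\node[pt,label=right:$r$] (r) at (0,1.4) {};
\node[pt,label=right:$\bot$] (0) at (0,0) {};
\draw (0)--(r)--(p)--(1)--(q)--(r);
\node at (0,-0.7) {$\m A$};
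\end{tikzpicture}
\qquad
\begin{tikzpicture}
\node[pt,label=right:$1$] (1) at (0,2.8) {};
\node[pt,label=left:$p$] (p) at (-0.7,2.1) {};
\node[pt,label=right:$q$] (q) at (0.7,2.1) {};
\node[pt,label=right:$r$] (r) at (0,1.4) {};
\node[pt,label=left:$y$] (y) at (-1.4,1.4) {};
\node[pt,label=right:$x$] (x) at (1.4,1.4) {};
\node[pt] (u) at (-0.7,0.7) {};
\node[pt] (v) at (0.7,0.7) {};
\node[pt,label=right:$\bot$] (0) at (0,0) {};
\draw (0)--(u)--(y)--(p)--(1)--(q)--(x)--(v)--(0);
\draw (u)--(r)--(q) (v)--(r)--(p);
\node at (0,-0.7) {$\m B$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}
\node[pt,label=right:$1$] (1) at (0,2.8) {};
\node[pt,label=left:$p$] (p) at (-0.7,2.1) {};
\node[pt,label=right:$q$] (q) at (0.7,2.1) {};
\node[pt,label=right:$r$] (r) at (0,1.4) {};
\node[pt,label=right:$z$] (z) at (0,0.93) {};
\node[pt,label=right:$w$] (w) at (0,0.47) {};
\node[pt,label=right:$\bot$] (0) at (0,0) {};
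\draw (0)--(w)--(z)--(r)--(p)--(1)--(q)--(r);
\node at (0,-0.7) {$\m C_7$};
\end{tikzpicture}
\caption{The span of Theorem~\ref{thm:main}. In $\m A$ and $\m B$ the product is the meet.}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
No variety of residuated lattices containing $\m C_7$ has the DIP. In particular, the varieties of (integral) (distributive) residuated lattices have neither the DIP nor the AP.
\end{theorem}

\begin{proof}
Consider a product of elements of $C_7\setminus\{\bot\}$, bracketed in any way. It equals the meet of the factors if they all lie in $\{r,p,q,1\}$. It equals $z$ if one factor is $z$, those to its left lie in $\{q,1\}$, and those to its right lie in $\{p,1\}$. In all other cases it equals $w$. Hence the product is associative. It is also order-preserving, and it distributes over $p\jn q=1$, the only join of incomparable elements. So $\m C_7$ is a residuated lattice, and it is integral, distributive, and $2$-potent.

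The set $A=\{\bot,r,p,q,1\}$ is a subalgebra: a residual with numerator at least $r$ is at least $r$, and $a\ld\bot=\bot/a=\bot$ for $a\ne\bot$. As shown in Figure~\ref{fig}, $\m A$ embeds into the square $\m B$ of the three-element chain with meet as product. The kernels of the two projections identify $1$ with $p$ and with $q$, respectively. Since $\bot\jn pz\jn zq=w<z$, Lemma~\ref{lem:split} applies with $f=\bot$.
\end{proof}

Lattice-ordered groups ($\ell$-groups) are residuated lattices with $x\ld y=x^{-1}y$ and $y/x=yx^{-1}$. The negative cone $\m G^-$ of an $\ell$-group $\m G$ is an integral cancellative residuated lattice, with these residuals truncated at $1$. An $\ell$-group is \emph{representable} if it is a subdirect product of totally ordered groups. Extending Pierce's theorem \cite{Pie72}, Gurchenkov showed that every variety of $\ell$-groups with the AP is representable (see \cite{Fus25b}). We obtain the same conclusion from the DIP. The idea of permuting disjoint elements by conjugation comes from these classical counterexamples.

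\begin{theorem}\label{thm:groups}
If a variety of residuated lattices contains a non-representable $\ell$-group or the negative cone of one, then it lacks the DIP. In particular, the DIP fails for $\ell$-groups and for (integral) cancellative residuated lattices.
\end{theorem}

\begin{proof}
Let $\m G$ be non-representable. Write $a^g=g^{-1}ag$, and for $a,b\in G^-$ write $a\perp b$ if they are disjoint, i.e., $a\jn b=1$. We use two standard facts \cite{AF88}. First, an $\ell$-group is representable if and only if all its polars are normal. Second, the convex $\ell$-subgroups generated by two elementwise disjoint sets intersect trivially and centralize each other. Note also that
\begin{equation}\label{eq:perp}
a\perp b\ \text{ and }\ c=a\jn b^g\quad\Longrightarrow\quad c\perp c^g\ \text{ and }\ c\perp c^{g^{-1}}, \tag{$\ast\ast$}
\end{equation}
because $c\ge b^g$ and $c^g\ge a^g$.

Since $G^-$ generates $G$, some polar $H$ is not normalized by some $z\in G^-$. So there are $g\in\{z,z^{-1}\}$ and negative elements $b\in H$, $a\in H^\perp$ with $a\jn b^g<1$. Call $c<1$ \emph{$n$-wandering} if $c\perp c^{z^k}$ for $1\le k\le n$. By \eqref{eq:perp}, a $1$-wandering element exists. We claim that, possibly after passing to an ultrapower of $\m G$ (and thus of $\m G^-$), there are $p<1$ and $n\ge2$ such that $p\perp p^{z^k}$ for all integers $k\equiv1\pmod n$.

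If there are $n$-wandering elements for all $n$, then a nonprincipal ultrapower over $\mathbb N$ contains a $p<1$ with $p\perp p^{z^k}$ for all $k\neq0$, and we take $n=2$. Otherwise, let $n\ge2$ be least such that no element is $n$-wandering, and let $p$ be $(n-1)$-wandering. Suppose that $p\perp b$ and $g=z^{\pm n}$. Then $c=p\jn b^g$ is disjoint from $c^{z^k}$ for $1\le k<n$, since $c\ge p$, and for $k=n$ by \eqref{eq:perp}. Hence $c=1$, i.e., $p\perp b^g$. Iterating this from $b=p^z$ proves the claim.

Put $q=p^z$ and $f=z^n$, and let $P$ and $Q$ be the convex $\ell$-subgroups generated by $\{p^{f^i}\mid i\in\mathbb Z\}$ and $\{q^{f^i}\mid i\in\mathbb Z\}$. By the claim, they intersect trivially and centralize each other. So the intersection $A$ of their normalizers contains $P$, $Q$, and $f$. It is an $\ell$-subgroup, since for $a\ge1$ both $a^{g\jn h}$ and $a^{g\mt h}$ lie between $1$ and $a^g\jn a^h$. The $\ell$-ideals $P,Q$ of $\m A$ give the congruences required in Lemma~\ref{lem:split}.

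Finally, $f\jn pz\jn zq=(z^{n-1}\jn p)z$. If this were above $z$, then $z\perp p$, so $z$ would commute with $p$, contradicting $p\perp p^z$ and $p<1$. Hence Lemma~\ref{lem:split} applies to $\m A\le\m G$ and, by restriction, to $\m A^-\le\m G^-$.
\end{proof}

In the idempotent case we reuse the span of Jipsen and Santschi. The additional step is to turn their calculation into a consequence whose premises concern only one side of the span.

\begin{theorem}\label{thm:idem}
No variety of residuated lattices containing all idempotent residuated lattices has the DIP.
\end{theorem}

\begin{proof}
Every residuated lattice validates
\[
\{\,1\jn x\approx t,\ \ 1\jn y\approx t,\ \ xty\le1\,\}\ \models\ \bigl(t(z\mt t)\mt1\bigr)t\le1\jn zt .
\]
Indeed, for $u=z\mt t$ and $v=tu\mt1$ the premises give
\[
vt=v\jn vy\le1\jn tuy=1\jn uy\jn xuy\le 1\jn zt\jn xty=1\jn zt .
\]
By \cite[Figure~1]{JS25}, the idempotent chain $\bot<1<\top$ has two idempotent extensions with the same bounds and the following properties. One contains $c,d$ with $1\jn c=1\jn d=\top$, $c\top=c$, and $cd=\bot$. The other contains $b$ with $\top b=\top$, $b\top=b$, and $1\jn b<\top$. Take $t=\top$. The premises hold in the first extension for $x=c$, $y=d$. In the second, for $z=b$, the conclusion reads $\top\le1\jn b$ and fails. Now apply Lemma~\ref{lem:span}.
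\end{proof}

\begin{corollary}\label{cor}
A variety of residuated lattices axiomatized by one-variable $\{\jn,\cdot,1\}$-equations has the DIP if and only if it is trivial or the variety of Brouwerian algebras (defined by $xy\approx x\mt y$).
\end{corollary}

\begin{proof}
These two varieties have the DIP \cite{GJKO07}. Let $\mathsf V$ be any other such variety, and write its axioms in the form $x^m\le x^{n_1}\jn\dots\jn x^{n_k}$. An axiom of this form holds in all idempotent residuated lattices unless either $m\ge1$ and all $n_i=0$, or $m=0$ and all $n_i\ge1$. Substituting $x\jn1$ shows that the first kind implies integrality, and substituting $x\mt1$ shows that the second implies triviality. So Theorem~\ref{thm:idem} applies if $\mathsf V$ is not integral. If $\mathsf V$ is integral, then each axiom either follows from integrality or is equivalent, given integrality, to $m$-potence. In the latter case $m\ge2$, since $\mathsf V$ is neither trivial nor the variety of Brouwerian algebras. Hence $\m C_7\in\mathsf V$.
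\end{proof}

\begin{theorem}\label{thm:inv}
The variety of (cyclic) involutive residuated lattices lacks the DIP, and so do its subvarieties of odd ($0\approx1$), of distributive, of integral, and of square-increasing algebras.
\end{theorem}

\begin{proof}
Let $\m G=\mathbb Z^2\rtimes\langle z\rangle$ be the Scrimger $\ell$-group in which $z$ has infinite order and swaps the coordinates, and $(i,j)z^k\le1$ if and only if $k>0$, or $k=0$ and $i,j\le0$. Put $p=(-1,0)$, $q=(0,-1)$, and $f=z^2$. Then $f\jn pz\jn zq=pz<z$, and the coordinate axes are $\ell$-ideals of $\m A=\mathbb Z^2\times\langle f\rangle$. With $0=1$, the algebra $\m G$ is odd, cyclic, involutive, and distributive, and Lemma~\ref{lem:split} applies to it.

Since $f$ is central, the interval $[f,1]$, with product $xy\jn f$, the residuals of $\m G^-$, and $0=f$, is an integral cyclic involutive residuated lattice. Lemma~\ref{lem:split} applies to it as well, using the subalgebra $A\cap[f,1]$.

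For the square-increasing case we use the reflection construction (cf.\ \cite{GR04}). Given a residuated lattice $\m R$, place an order-reversed copy $R'$ above $R$ and add new bounds $-\infty,\infty$. Extend the product by
\[
ab'=(b/a)',\qquad b'a=(a\ld b)',\qquad a'b'=\infty\qquad(a,b\in R),
\]
with $-\infty$ absorbing everything and $\infty$ absorbing everything else. The laws $(c/b)/a=c/(ab)$, $b\ld(a\ld c)=(ab)\ld c$, and $(b\ld c)/a=b\ld(c/a)$ give associativity. Regard $'$ as an involution that swaps the new bounds, and put $0=1'$. Then $uv\le0$ if and only if $u\le v'$, for all $u,v$. So we obtain a cyclic involutive residuated lattice with $u\ld v=(v'u)'$ and $v/u=(uv')'$. Its $0$-free reduct has $\m R$ as a subalgebra, and it is square-increasing if $\m R$ is. Embeddings extend to reflections, so the proof of Theorem~\ref{thm:idem} applies to the reflection of the span used there.
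\end{proof}

\begin{remark}
The spans in Theorems~\ref{thm:main} and~\ref{thm:idem} preserve the lattice bounds, so we may set $0=\bot$ in them. Thus deductive interpolation fails for FL, for FL with weakening, and for FL with contraction, and by Theorem~\ref{thm:inv} also for their (cyclic) involutive versions. Since FL has Craig interpolation \cite[Chapter~5]{GJKO07}, Craig interpolation does not imply deductive interpolation for substructural logics.
\end{remark}

Corollary~\ref{cor} shows that no \emph{knotted} inequality $x^m\le x^n$, with $m\ge1$ and $m\ne n$, defines a variety with the DIP. For the commutative counterpart of this result, and for the undecidability theorem, we use downset algebras. The downsets of a partially ordered monoid $T$ form a distributive residuated lattice $\Dn(T)$ with product $\dn(PQ)$ and unit $\dn1$.

\begin{lemma}\label{lem:down}
Let $S$ be a submonoid of a partially ordered monoid $T$. Suppose that above each $c\in T$ there is a least element $\bar c$ of $S$, and that $s\bar c\le\overline{sc}$ and $\bar cs\le\overline{cs}$ for all $s\in S$. Then $P\mapsto\dn P$ embeds $\Dn(S)$ into $\Dn(T)$.
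\end{lemma}

\begin{proof}
The map is an order-embedding and a monoid homomorphism. Its image consists of the downsets closed under $c\mapsto\bar c$, so it is a sublattice. Let $P,Q$ be in the image and $c\in P\ld Q$. For $s\in P\cap S$ we have $sc\in Q$, hence $s\bar c\le\overline{sc}\in Q$. As $P=\dn(P\cap S)$, this gives $\bar c\in P\ld Q$. The other residual is symmetric.
\end{proof}

\begin{theorem}\label{thm:knot}
Let $m\ge1$, $n\ge0$, and $m\ne n$. The variety of commutative residuated lattices satisfying $x^m\le x^n$ has the AP (equivalently, the DIP) if and only if $m=1$ or $n=0$. For $m\ge2$, both properties fail for commutative (integral) $m$-potent residuated lattices.
\end{theorem}

\begin{proof}
The positive cases are standard. For $n=0$ the inequality is equivalent to integrality, and the AP is known \cite{GJKO07}. For $m=1$ and $n\ge2$ it corresponds to the rule inferring $\Gamma,\Delta\Rightarrow\beta$ from $\Gamma,\Delta^n\Rightarrow\beta$, which preserves cut elimination \cite{GJ13}. Maehara's argument \cite[Chapter~5]{GJKO07} extends to this rule: partition all $n$ copies of $\Delta$ as in the conclusion and keep the interpolant of the premise. Craig interpolation follows, and with it the DIP by the local deduction theorem.

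\emph{The case $2\le m<n$.} Let $K=\{p<a<1\}$ with $a^2=ap=p^2=p$, and let $\m A$ be $K$ with an absorbing least element $\bot$ added. Define two commutative extensions:
\begin{itemize}
\item $B=A\cup\{x,w\}$, where $x\jn p=a$, $x\mt p=w>\bot$, $ax=px=aw=pw=w$, and $x^2=xw=w^2=\bot$;
\item $C=\{kz^i\mid k\in K,\ 0\le i<m\}\cup\{\bot\}$, with $z^m=\bot$, ordered as the chain $1>a>p>z>az>pz>\dots>pz^{m-1}>\bot$.
\end{itemize}
Both are integral $m$-potent residuated lattices. In both, $a\ld p=a$ and $k\ld\bot=\bot$ for $k\in K$, so $\m A$ is a subalgebra. In a commutative amalgam satisfying the knotted inequality, $y=x\jn z\le1$ would give
\[
xz^{m-1}\le y^m\le y^n\le y^{m+1}=\bigvee_{i=0}^{m+1}x^iz^{m+1-i}=\bot .
\]
Hence $az^{m-1}=xz^{m-1}\jn pz^{m-1}=pz^{m-1}$, a contradiction. This also proves the last assertion of the theorem.

\emph{The case $m>n\ge1$.} Let $T$ be the commutative monoid with
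\begin{align*}
&\text{\emph{upper} elements}\quad x^i,\ kx^i\ \ (0\le i\le n),\quad\top,\\
&\text{\emph{lower} elements}\quad x^iu,\ kx^iu\ \ (0\le i<n),\quad a,\ b,\ t,\ \bot .
\end{align*}
Monomials are multiplied using $k^2=k$, $x^{n+1}=x^n$, and $x^nu=kx^nu=a$. The element $\bot$ is absorbing and is the product of any two lower elements. For upper $c\ne1$ and lower $d\ne\bot$, put $c\top=\top$ and $cb=ct=\top d=t$. Give $T$ the partial order generated by
\[
\bot\le d\le t\le c\le\top,\qquad e\le ke,\qquad kxe\le ke,\qquad x^iu\le b\quad(i<n),
\]
for $c$ upper, $d$ lower, and $e$ arbitrary. Multiplication preserves each of these inequalities.

A product of $n+1$ elements of $T$ is below a product of $n$ of them, with repetitions allowed. Indeed, if some factor is lower, the product is $\bot$ or is below $c^n$ for an upper factor $c$. A factor $1$ can be omitted. In the remaining cases the product is below $\top^n$ if $\top$ is a factor, otherwise below $k^n$ if $k$ is a factor, and otherwise it is $x^n$ or $kx^n$ and equals the $n$th power of a factor. Thus the algebra $\m B$ of nonempty downsets of $T$ satisfies $y^{n+1}\le y^n$, and hence $y^m\le y^n$, for all $y$.

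The submonoid $S=\{\bot,a,b,t,1,k,\top\}$ satisfies the hypotheses of Lemma~\ref{lem:down}. Here $\bar c=k$ for upper $c\notin S$, while $\overline{x^iu}=b$ and $\overline{kx^iu}=t$ for $i<n$. Identifying elements with principal downsets, $A=S\cup\{a\jn b\}$ is therefore a subalgebra of $\m B$.

To define $\m C$, take as its lower part the lattice $\{\bot<a\}\times\{\bot<b<s\}$ with a new top $t$. Above it put the four-element Boolean lattice $\{1,k,z,\top\}$, with join as product. Let lower elements multiply to $\bot$, and let upper elements act on a lower element $d$, on either side, by
\[
kd=\begin{cases}t&d\ge b,\\ d&d\in\{\bot,a\},\end{cases}\qquad
zd=\begin{cases}t&d\ge a,\\ s&d\in\{b,s\},\\ \bot&d=\bot,\end{cases}\qquad
\top d=kd\jn zd .
\]
The actions of $k$ and $z$ are commuting join-preserving closure operators whose composite is the action of $\top$. So $\m C$ is a commutative residuated lattice, and $y^2\le y$ for all $y\in C$. It contains $A$ as a sublattice and submonoid. The least elements of $A$ above $z$, $s$, and $a\jn s$ are $\top$, $t$, and $t$, and again $\overline{ec}=e\bar c$ for $e\in A$, $c\in C$. Hence $A$ is also closed under residuals.

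In a commutative amalgam satisfying the knotted inequality, $y=x\jn z\ge1$ would give $y^{n+1}\le y^m\le y^n$, and so
\[
t=az=ux^nz\le uy^n=\bigvee_{i=0}^nux^iz^{n-i}\le a\jn bz=a\jn s,
\]
which is false in $\m C$.
\end{proof}

Table~\ref{tab} collects the main failures, with those obtained here in boldface.

\begin{table}
\centering
\caption{Amalgamation and deductive interpolation}\label{tab}
\medskip
\begin{tabular}{lll}\toprule
Variety & AP & DIP\\\midrule
Residuated lattices (RL) & no \cite{JS25} & \textbf{no} (Thm.~\ref{thm:main})\\
Distributive RL & no \cite{JS25} & \textbf{no} (Thm.~\ref{thm:main})\\
Integral RL & \textbf{no} (Thm.~\ref{thm:main}) & \textbf{no} (Thm.~\ref{thm:main})\\
$\ell$-groups & no \cite{Pie72} & \textbf{no} (Thm.~\ref{thm:groups})\\
Idempotent RL & no \cite{JS25} & \textbf{no} (Thm.~\ref{thm:idem})\\
Involutive RL & no \cite{JS25} & \textbf{no} (Thm.~\ref{thm:inv})\\
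Integral involutive RL & \textbf{no} (Thm.~\ref{thm:inv}) & \textbf{no} (Thm.~\ref{thm:inv})\\
Commutative $m$-potent RL, $m\ge2$ & \textbf{no} (Thm.~\ref{thm:knot}) & \textbf{no} (Thm.~\ref{thm:knot})\\
\bottomrule
\end{tabular}
\end{table}

We turn to the decision problem. Its analogue for semigroups and rings is undecidable by a theorem of Jackson \cite{Jac00}. The additional difficulty here is that the embeddings must preserve meets and residuals, and the next lemma keeps closure under these operations finite. Let $T$ be a partially ordered monoid with a greatest element. Call a submonoid $S$ \emph{tame} if it contains the greatest element and, whenever $utv\le s$ with $u,v,s\in S$ and $t\in T$, there is a $t'\in S$ with $t\le t'$ and $ut'v\le s$.

\begin{lemma}\label{lem:tame}
For such a $T$ there are a nontrivial distributive residuated lattice $\m D$ with least element $\bot$, finite if $T$ is finite, and an order-preserving monoid homomorphism $t\mapsto[t]$ from $T$ to $\m D$ such that:
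\begin{enumerate}
\item[(i)] $[t]\ld\bot=\bot$ for all $t$, and $[s]\mt[t]=\bot$ if $s,t$ have no common lower bound;
\item[(ii)] the image of a finite tame submonoid $S$ generates a subalgebra with at most $2^{2^{|S|}}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ consist of the nonempty upsets of $T$ that have a lower bound in $T$. It is a partially ordered monoid under reverse inclusion and $U\circ V=\up(UV)$. Put $\m D=\Dn(M)$ and $[t]=\{U\in M\mid t\in U\}$, the principal downset of $\up t$. Then (i) holds with $\bot=\emptyset$.

For (ii), the sets $U\in M$ with $U=\up(U\cap S)$ form a submonoid $M_S$ with at most $2^{|S|}$ elements. Its least member above $V\in M$ is $\bar V=\up(V\cap S)$. Let $U\in M_S$ and $s\in(U\circ V)\cap S$. Then $ut\le s$ for some $u\in U\cap S$ and $t\in V$, and by tameness we may take $t\in V\cap S$. Thus $\overline{U\circ V}\subseteq U\circ\bar V$, and symmetrically on the other side. By Lemma~\ref{lem:down}, $\Dn(M_S)$ embeds into $\m D$, and the image contains $[s]$ for all $s\in S$.
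\end{proof}

\begin{theorem}\label{thm:undec}
Let $\mathsf K$ be any of the four classes of (finite) (distributive) residuated lattices. It is undecidable whether a span of finite distributive residuated lattices has a (strong) amalgam in $\mathsf K$.
\end{theorem}

\begin{proof}
It is undecidable whether two context-free languages are disjoint \cite{BPS61}. It is also undecidable whether they are \emph{regularly separable}, that is, whether some regular language contains the first and is disjoint from the second \cite{SW76,Hun82}. We reduce the first problem to the existence of amalgams and the second to the existence of finite amalgams.

\emph{Step 1: alternating grammars.} Call a context-free grammar \emph{alternating} if its terminals and nonterminals are partitioned as $\Sigma=\Sigma_0\cup\Sigma_1$ and $N=N_0\cup N_1$, each $X\in N$ generates a nonempty language $L(X)$, and each production $X\to\alpha$ with $X\in N_i$ has $\alpha\in\Sigma_i(N_{1-i}\Sigma_i)^*$. Both problems remain undecidable for the languages $L_1=L(X_1)$, $L_2=L(X_2)$ of two nonterminals of an alternating grammar.

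To see this, we may assume that the given languages are nonempty and, by prefixing a letter, omit the empty word. Put their grammars into double Greibach normal form \cite{Eng92}, with disjoint sets of nonterminals and no useless symbols. The productions then have the form $X\to\sigma$ or $X\to\sigma Y_1\cdots Y_l\tau$, with $l\ge0$ and $\sigma,\tau$ terminals. Put all these symbols into $\Sigma_0\cup N_0$, let $\Sigma_1=\{b\}$, and replace each production of the second form by
\[
X\to\sigma Z\tau,\qquad Z\to bY_1b\cdots Y_lb,
\]
with a new $Z\in N_1$ (read $Z\to b$ if $l=0$). This inserts $b$ between consecutive letters of each generated word, which affects neither disjointness nor regular separability.

Fix an alternating grammar and $X_1,X_2\in N$. Call a span $\m A\hookrightarrow\m B_0$, $\m A\hookrightarrow\m B_1$ of finite distributive residuated lattices a \emph{test span} if the letters of $N$ can be interpreted in $A$, and those of $\Sigma_i$ in $B_i$, so that $o=X_1\mt X_2$ satisfies $1\nleq o$ and, in each $\m B_i$,
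\[
\alpha\le X\ \text{ for all productions $X\to\alpha$ with $X\in N_i$},\qquad
\sigma\ld o\le o\ \text{ for all }\sigma\in\Sigma_i .
\]
We will compute a number $\kappa$ from the grammar and prove:
\begin{enumerate}
\item[(a)] if a test span has an amalgam (a finite amalgam), then $L_1,L_2$ are disjoint (regularly separable);
\item[(b)] if $L_1,L_2$ are disjoint (regularly separable), then some test span with $|B_0|,|B_1|\le\kappa$ has a strong distributive amalgam (a finite one).
\end{enumerate}
Up to isomorphism there are finitely many test spans of this size, and they can be listed effectively. So (a) and (b) prove the theorem.

For (a), evaluate the words of $\Sigma^*$ in the amalgam. Each $w\in L(X)$ satisfies $w\le X$. No $w\in\Sigma^*$ satisfies $w\le o$, since $\sigma w\le o$ implies $w\le o$, and $1\nleq o$. Hence $\{w\in\Sigma^*\mid w\le X_1\}$ contains $L_1$ and is disjoint from $L_2$. This language is regular if the amalgam is finite.

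\emph{Step 2: a substitution.} For (b), choose a monoid homomorphism $\mu\colon\Sigma^*\to F$ with $\mu(L_1)\cap\mu(L_2)=\emptyset$. We can take the identity map in general, and a finite $F$ in the regularly separable case. Introduce a new letter $\hat X$ for every $X\in N$, and put
\[
\Delta_i=\Sigma_i\cup N\cup\hat N_{1-i},\qquad\Delta=\Delta_0\cup\Delta_1 .
\]
Let $\|\cdot\|$ be the homomorphism from $\Delta^*$ to the monoid of nonempty subsets of $F$ given by $\|\sigma\|=\{\mu(\sigma)\}$ and $\|X\|=\|\hat X\|=\mu(L(X))$.

Fix $k\ge2$ exceeding the lengths of all right-hand sides of productions. Call a word over $\Delta$ \emph{admissible} if each neighbour of a letter from $N_i\cup\hat N_i$ lies in $\Sigma_{1-i}$ ($i=0,1$), and each factor of length $k$ contains letters from both $\Sigma_0$ and $\Sigma_1$. Factors of admissible words are admissible. The set $W$ of admissible words in $\Delta_0^*\cup\Delta_1^*$ contains only words of length less than $k$ and does not depend on $\mu$. We put $\kappa=2^{2^{|W|+1}}$.

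An \emph{$i$-block} is a nonempty admissible word whose first and last letters lie in $\Sigma_i$. Admissibility is preserved when a letter from $N_i\cup\hat N_i$ is replaced by another such letter or by an $i$-block, since a factor crossing an end of the block contains letters from both $\Sigma_0$ and $\Sigma_1$. Writing $\hat\alpha$ for $\alpha$ with hats on all nonterminals, define
\begin{align*}
E(\sigma)&=\{\sigma\} &&(\sigma\in\Sigma),\\
E(\hat X)&=\{\hat X,X\}\cup\{w\mid w\text{ is an $i$-block and }\|w\|\subseteq\|X\|\}&&(X\in N_i),\\
E(X)&=\{X\}\cup\textstyle\bigcup_{X\to\alpha}E(\hat\alpha)&&(X\in N),
\end{align*}
where $E$ is extended multiplicatively to words. We always have $u\in E(u)$, and $E(u)$ is regular if $F$ is finite. Moreover, for $w\in E(u)$:
\begin{enumerate}
\item[(E1)] $\|w\|\subseteq\|u\|$, and if $u$ is admissible or an $i$-block, then so is $w$;
\item[(E2)] $E(w)\subseteq E(u)$.
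\end{enumerate}
If $u$ has no letters from $N$, then (E1) follows from the replacement property above. For a production $X\to\alpha$ with $X\in N_i$, the word $\hat\alpha$ is an $i$-block with $\|\hat\alpha\|\subseteq\|X\|$. Hence $E(X)\subseteq E(\hat X)$, and (E1) follows in general. Now (E2) holds for $u=\hat X$ by (E1) and this inclusion. It therefore holds for $u=\hat\alpha$, for $u=X$, and finally for all words.

\emph{Step 3: two tame submonoids.} Define a preorder on $\Delta^*$, compatible with concatenation, by
\[
w\preceq w'\iff\text{for all $s\in W$ and $u,v\in\Delta^*$, if $uw'v\in E(s)$ then $uwv\in E(s)$.}
\]
Let $T$ be the associated partially ordered monoid. If $F$ is finite, then so is $T$, since it is the joint syntactic monoid of finitely many regular languages. By (E2), $w\in E(w')$ implies $w\preceq w'$, and the converse holds for $w'\in W$. By (E1), every non-admissible word represents the greatest element of $T$. So the image $S_i$ of $\Delta_i^*$ in $T$ contains the greatest element and has at most $|W|+1$ elements.

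To see that $S_i$ is tame, put $j=1-i$ and observe the following. For $s\in\Delta_i^*$, each word in $E(s)$ arises from some $s'\in E(s)\cap\Delta_i^*$ by replacing certain letters $c$ with $j$-blocks from $E(c)$. For a letter $s\in\Sigma_i\cup N_j\cup\hat N_j$ this holds because each word in $E(s)$ is a letter of $\Delta_i$ or a $j$-block. For $s\in N_i$ it follows by applying that case to the letters of $\hat\alpha$, and for words it follows by concatenation.

Now let $utv\preceq s$ with $u,v,s\in\Delta_i^*$ and $t\in\Delta^*$. If $s$ is not admissible, take $t'=s$. Otherwise $utv\in E(s)$, so $utv$ arises from some $s'$ as above. The first and last letters of each inserted $j$-block are outside $\Delta_i$, so the block lies entirely within $t$. Hence $s'=ut'v$ with $t'\in\Delta_i^*$ and $t\in E(t')$. Thus $t\preceq t'$ and $ut'v\preceq s$, as required.

Finally, take $\m D$ from Lemma~\ref{lem:tame}, let $\m B_i$ be the subalgebra generated by the image of $S_i$, and let $A=B_0\cap B_1$. Then $|B_i|\le\kappa$, and $\m D$ is a strong amalgam of the inclusions, finite if $F$ is. Interpret each letter by its image in $\m D$. For a production $X\to\alpha$ we have $\alpha\in E(X)$, so $[\alpha]\le[X]$. A common lower bound $w$ of $X_1,X_2\in W$ would lie in $E(X_1)\cap E(X_2)$, giving $\emptyset\ne\|w\|\subseteq\mu(L_1)\cap\mu(L_2)$. So $o=\bot$, and by Lemma~\ref{lem:tame}(i) we have a test span. This proves (b).
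\end{proof}

\begin{remark}
Theorem~\ref{thm:undec} has no analogue for amalgams in integral residuated lattices. That variety has the finite embeddability property and a decidable universal theory (see \cite{GJ13}). Hence a finite span has an integral amalgam if and only if it has a finite integral amalgam, and this is decidable.
\end{remark}

Corollary~\ref{cor} is restricted to equations in one variable, and Theorem~\ref{thm:groups} to non-representable varieties. The arguments above do not decide the following questions.

\begin{problem}
Is every variety of residuated lattices that has the DIP and is axiomatized by $\{\jn,\cdot,1\}$-equations commutative?
\end{problem}

\begin{problem}
Does the variety of representable $\ell$-groups have the DIP?
\end{problem}

\end{document}
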